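\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}
\def\A{{\mathcal{A}}}
\newcommand{\pk}[1]{\overline{#1}}

\title{De-amortizing Binary Search Trees with a Trie and Two Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Collette, Fagerberg and Langerman proved that every Binary Search Tree
(BST) algorithm can be simulated, within a constant factor of its cost, on a
tree of logarithmic height, and can therefore be made to serve each access in
$O(\log n)$ worst case time. We give a simpler, self-contained proof. The hard
part of the original argument is a weighted stack built from nested layers. We
replace it by a trie and two lists, governed by one rule. The proof covers
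arbitrary node weights, online and offline algorithms, and the pointer machine
version of the result, and it incurs no additive term in the cost.
\end{abstract}

\section{Introduction}

A balanced search tree~\cite{avl} promises that no single search is slow. A
splay tree~\cite{splay} makes no such promise, but it adapts to its input and
serves many sequences in far less than logarithmic time per search.

Bose, Collette, Fagerberg and Langerman~\cite{bcfl} showed that there is no
need to choose: any BST algorithm can be given the worst case guarantee of a
balanced tree while its total cost grows by only a constant factor. Our aim is
a more elementary proof of this theorem.

\paragraph{The BST Model.}
We use the model of~\cite{bcfl}. A tree holds the keys $1,\dots,n$, with
$n\ge2$, and carries a finger that starts at the root. An \emph{operation}
either moves the finger along an edge or rotates the node under the finger with
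its parent. An \emph{access} to $s$ is a list of operations in the course of
which the finger visits $s$. On input $S=\langle s_1,\dots,s_m\rangle$, an
algorithm $\A$ outputs a concatenation $\A(S)$ of accesses to $s_1,\dots,s_m$
and pays its length $|\A(S)|$. It is \emph{online} if its $j$th access depends
only on $s_1,\dots,s_j$.

Computation is free in this model. An online algorithm is \emph{real-world} if
it runs on a pointer machine with $O(1)$ words in each node and $O(1)$ global
words, and computes each access in time proportional to its length. Logarithms
are binary, and $O(\log x)$ stands for $O(1+\log x)$.

\paragraph{Prior works}
Worst case logarithmic accesses were first combined with
$O(\log\log n)$-competitiveness in a purpose-built tree~\cite{zippertrees}. The
general transformation of~\cite{bcfl} followed, and was applied to combinations
of BSTs in~\cite{combining}. It bounds only the height of the tree. Demanding
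weight balance at every node would cost more than a constant
factor~\cite{iaconopareek}.

The theorem has since become a tool of analysis. Chmel et al.~\cite{chmel} draw
on it to put the optimal algorithm in a normal form, in their proof that splay
trees are $\tilde O(\log\log n)$-competitive, and Lewenstein~\cite{lewenstein}
uses that normal form to analyze Greedy.

The proof in~\cite{bcfl}, which is also the one described
in~\cite[Appendix~C.1]{chmel}, cuts the tree into heavy paths~\cite{linkcut}
and stores each path in two \emph{pop-tarts}. These are stacks implemented as
BSTs, with constant amortized cost, in which an item of weight $w$ out of a
total $W$ has depth $O(\log(W/w))$. Most of the work goes into constructing such
a stack. The solution, the Chocolate Pop-Tart, is a redundant binary counter
with an unbounded number of nested layers. Each layer has a second stack, its
icing, into which the deeper layers are frozen and from which they are later
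thawed. We know of no other proof.

\paragraph{Our results}
We reprove all three theorems of~\cite{bcfl} (Theorems~5--7 of the arXiv
version). The central one is the simulation:
\begin{itemize}
\item For any positive key weights $w_i$ with sum $W$, a BST algorithm can be
simulated within a constant factor of its cost on a tree in which key $i$
always has depth $O(\log(W/w_i))$. Online algorithms stay online.
\end{itemize}
The other two turn bounded height into bounded access cost:
\begin{itemize}
\item Within a constant factor of its cost, a BST algorithm can be made to use
$O(\log n)$ operations on every access. Online algorithms stay online.
\item If a real-world algorithm performs any $k$ consecutive accesses in
$O((n+k)f(n))$ operations, where $f(n)=\Omega(\log n)$, then within a constant
factor of its cost it can be made to use $O(f(n))$ operations on every access
and remain real-world.
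\end{itemize}

The new ingredient is the stack. Inserting an item of weight $w$ into an
ordinary weighted trie costs about $\log(W/w)$. But the item can wait in a plain
list until about $\log(W/w)$ others have been pushed on top of it, and those can
pay for the insertion. The resulting structure has no layers, counters or
recursion. Its depth is that of a list plus that of a trie, and its cost is
constant because no item pays for two insertions.

The reduction to stacks by heavy paths, and the idea of letting the simulation
lag behind the input, are those of~\cite{bcfl}. We prove both steps in full,
with two smaller savings. The path above the finger needs no representation of
its own, and a single count proves both de-amortization theorems, in place of an
analysis of five kinds of action.

\paragraph{Structure of paper}
Section~\ref{sec:stack} builds the stack, Section~\ref{sec:simulation} derives
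the simulation, and Section~\ref{sec:deamortization} proves the worst case
bounds.

\section{Pop-Tarts}\label{sec:stack}

We regard the empty pointers of a BST as leaves, and write $X\cdot Y$ for the
tree whose root has subtrees $X$ and $Y$. Keys need not be mentioned, since this
root must hold the key between the last leaf of $X$ and the first leaf of $Y$. A
rotation is then the associative law,
$(X\cdot Y)\cdot Z\leftrightarrow X\cdot(Y\cdot Z)$. A factor may be
\emph{absent}, in which case the product is just the other factor. Leaves have
positive weights, and the weight of a tree is the total weight of its leaves. To
\emph{lift} a node is to rotate it with its successive parents some number of
times. To \emph{sink} it is to do the reverse.

A \emph{pop-tart} is a stack of trees, called \emph{items}, joined into one tree
with the top of the stack rightmost. A push turns $Q\cdot y$, where $Q$ is a
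pop-tart, into a pop-tart with the additional item $y$. A pop turns a pop-tart
with top item $y$ into $Q\cdot y$, where $Q$ is a pop-tart holding the other
items. Both consist of BST operations, begin and end with the finger at the
root, and leave the inside of every item alone. An item that is popped and
pushed again counts as a new item. The depth of a subtree means the depth of its
root.

We combine two classical ways of joining trees.

\paragraph{Lists.}
The \emph{list} of $y_1,\dots,y_r$ is
$(\cdots((y_1\cdot y_2)\cdot y_3)\cdots)\cdot y_r$; it is absent if $r=0$. This
is the Vanilla Pop-Tart of~\cite{bcfl}. An item followed by $k$ others has depth
at most $k+1$.

\paragraph{Tries.}
Let $K_1,\dots,K_r$ be trees, called \emph{chunks}, of weights $u_1,\dots,u_r$.
Write the \emph{midpoints} $p_j=u_1+\dots+u_{j-1}+u_j/2$ in binary, using the
terminating expansion when there is one. The \emph{trie} of a single chunk is
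that chunk. For more chunks, split them into two groups by the highest bit on
which their midpoints do not all agree, split each group in the same way (with
the same midpoints), and join the two results. The midpoints increase, so the
order of the chunks is preserved.

This is the compressed trie~\cite{patricia} of the Gilbert--Moore
code~\cite{gilbertmoore}; see also Mehlhorn's bisection rule~\cite{mehlhorn}.
Munro and Wild~\cite{powersort} build it from left to right, as we will.

\begin{lemma}\label{lem:trie}
In a trie of weight at most $W$, a chunk of weight $u$ has depth at most
$\log(W/u)+3$. If $M$ is the trie of $K_1,\dots,K_{r-1}$, then $M\cdot K_r$ can
be turned into the trie of $K_1,\dots,K_r$ by sinking its root.
\end{lemma}
\begin{proof}
Let the chunk have midpoint $p$. An ancestor that branches on the bit of value
$2^e$ separates $p$ from a midpoint $p'$ with the same higher bits, so
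$u/2<|p-p'|<2^{e+1}$. One of $p,p'$ has that bit set, so $2^e<W$. Different
ancestors branch on different bits, and at most $\log(W/u)+3$ powers of two lie
between $u/4$ and $W$.

Appending $K_r$ changes no earlier midpoint. The first split of the new trie
either separates $K_r$ from all other chunks, or is the first split of $M$ and
sends $K_r$ to the right. Repeating this argument shows that the new trie is $M$
with one subtree $Z$ on its right spine replaced by $Z\cdot K_r$. Lifting the
root of $Z\cdot K_r$ to the top gives $M\cdot K_r$.
\end{proof}

\paragraph{Unfrosted Pop-Tart.}
Our stack has no icing. It is the tree
\[
M\cdot(C\cdot H),
\]
where $C$ and $H$ are lists of items, the \emph{cold} and the \emph{hot} list,
and $M$ is a trie in which each chunk is the product of a former cold list and a
former hot list. Any of $M$, $C$ and $H$ may be absent. As with the two buffers
of the folklore external memory stack, the lists keep alternating pushes and
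pops away from the slow part of the structure.

Let $W$ be the current weight of the stack. An item of $H$ that has weight $w$
and is followed by $k$ items is \emph{due} if
\[
2^k w>W .
\]
This forces $k\ge1$. The two stack operations are as follows.

\begin{description}
\item[Push.] If some item $y$ is due, first \emph{flush}. Let $H_1$ be the list
of the items of $H$ up to and including $y$, and $H_2$ the list of the $k$ items
after $y$. Lift the node between them to the root of the stack:
\[
M\cdot(C\cdot H)\ \longrightarrow\ \bigl(M\cdot(C\cdot H_1)\bigr)\cdot H_2 .
\]
Add the chunk $C\cdot H_1$ to the trie by the sink of Lemma~\ref{lem:trie}. Now
$H_2$ is the cold list and the hot list is empty. Whether or not there was a
flush, append the new item to the hot list, by a sink of at most two rotations.

\item[Pop.] If both lists are empty, first \emph{open} the last chunk
$C\cdot H_1$: lift its parent, if it has one, to the root, and let $C$ and $H_1$
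be the cold and the hot list again. In either case the top item now has depth at
most~$3$. Lift its parent, if it has one, to the root.
\end{description}

The simulation needs stacks that are nonempty from the start, and their
\emph{initial} items have paid for nothing. We therefore leave some slack. The
starting state is the one obtained by pushing the initial items with the more
eager test $4^kw>W$ in place of $2^kw>W$.

\begin{lemma}\label{lem:stack}
In the Unfrosted Pop-Tart, an item of weight $w$ has depth at most
$2\log(W/w)+7$ between stack operations. Whatever the initial items, the first
$t$ pushes and pops after the starting state cost $O(t)$ in total.
\end{lemma}
\begin{proof}
\emph{Depth.} Let $y$ have weight $w$, and let $z$ come $j\ge1$ places after $y$
in the same list. Lists are cut but never concatenated, so when $z$ was
appended, $y$ was in the hot list and was followed by $j-1$ items. That push did
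not flush, since a flush empties the hot list. Hence $y$ was not due. Everything
that was then in the stack is still there, so
\begin{equation}\label{eq:list}
2^{j-1}w\le W,\qquad\text{and}\qquad 4^{j-1}w\le W\ \text{ if $z$ is initial.}
\end{equation}
Thus $y$ has depth at most $\log(W/w)+2$ within its list. That list either has
depth at most $2$ or is a factor of a chunk of weight at least $w$. By
Lemma~\ref{lem:trie}, its depth in the pop-tart is at most $\log(W/w)+5$.

\emph{Cost.} Apart from flushes and openings, each push or pop costs $O(1)$.
Call the $k$ items that turn cold in a flush the \emph{sponsors} of the new
chunk. A cold item never turns hot again, so \emph{each item sponsors at most
one chunk}. Under either test the due item $y$ has weight $w>W/4^k$, so the
chunk enters the trie at depth at most $2k+3$, and the flush costs $O(k)$.
Opening the chunk reverses its sink, and also costs $O(k)$.

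A chunk is opened only after all its sponsors have been popped, so the openings
cost $O(t)$ in total. Now consider a flush made by one of the $t$ stack
operations, and suppose that $j$ of its $k$ sponsors are initial. These come
directly after $y$, so~\eqref{eq:list} gives $4^{j-1}w\le W<2^kw$ (which also
holds if $j=0$). Hence $j<k/2+1$, and more than $k/2-1$ of the sponsors were
pushed during the $t$ stack operations. Charge the flush to those pushes and to
the current one. The flushes then cost $O(t)$ in total as well.
\end{proof}

The mirror image of this structure is a pop-tart whose top item is leftmost.

\section{Simulation}\label{sec:simulation}

The \emph{heavy path} of a tree $X$ descends from the root to a leaf $\ell$,
always entering the heavier subtree, or the left one in a tie. A \emph{packing}
of $X$ is a tree
\[
\pk X=P\cdot(\ell\cdot Q),
\]
where the items of the pop-tart $Q$ are packings of the subtrees that hang to
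the right of the heavy path, and those of the mirrored pop-tart $P$ are packings
of the subtrees that hang to its left. The leaves keep their order, so on each
side the subtree nearest the root of $X$ is on top of the stack. A leaf is its
own packing. We write $\pk X$ for any packing of $X$, whatever the states of its
pop-tarts.

\begin{lemma}\label{lem:packing}
In a packing of weight $W$, a leaf of weight $w$ has depth at most
$11\log(W/w)+2$. We can \emph{link} $\pk X\cdot\pk Y$ into $\pk{X\cdot Y}$ by
$O(1)$ rotations followed by one push, and \emph{unlink} $\pk{X\cdot Y}$ into
$\pk X\cdot\pk Y$ by one pop followed by $O(1)$ rotations. These rotations, and
the root of the pop-tart used, are at depth $O(1)$.
\end{lemma}
\begin{proof}
The leaf $\ell$ has depth at most $2$. Any other leaf lies in an item of weight
$W'\le W/2$, which by Lemma~\ref{lem:stack} has depth at most
$2\log(W/W')+9\le11\log(W/W')$. By induction the leaf has depth at most
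$11\log(W'/w)+2$ within that item, and the two bounds add up to the claim.

Suppose that the heavy path of $X\cdot Y$ enters $X$; the other case is
symmetric. Then a packing of $X\cdot Y$ is exactly a packing
$P\cdot(\ell\cdot Q)$ of $X$ with one more item $\pk Y$ on top of $Q$. To link,
rotate $(P\cdot(\ell\cdot Q))\cdot\pk Y$ into
$P\cdot(\ell\cdot(Q\cdot\pk Y))$ and push. To unlink, pop and rotate back.
\end{proof}

Now let an algorithm $\A$ run on a tree $T$ whose keys have weights $w_i>0$ with
sum $W$. Give weight $w_i$ to the leaf just after key $i$, and weight $w_1$ to
the first leaf, for a total of at most $2W$. Let the finger of $\A$ be at a node
$x$ with subtrees $L$ and $R$. Let $X_1,\dots,X_a$ and $Y_1,\dots,Y_b$ be the
subtrees that hang to the left and to the right of the path above $x$, numbered
from the root down. As in Huet's zipper~\cite{huet}, we turn this path around:
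\[
U=(\cdots(X_1\cdot X_2)\cdots)\cdot X_a,\qquad
V=Y_b\cdot(\cdots(Y_2\cdot Y_1)\cdots).
\]
Either of these may be absent. The simulating algorithm $\A'$ maintains the tree
\[
T'=(\pk U\cdot\pk L)\cdot(\pk R\cdot\pk V).
\]
At the start $U$ and $V$ are absent and every pop-tart is in its starting state.
The root of $T'$ lies between $L$ and $R$, so it holds $x$. By returning its
finger to the root after each simulated operation, $\A'$ therefore visits every
key that $\A$ visits.

\paragraph{Cost.}
Up to symmetry, an operation of $\A$ changes the quadruple $(U,L,R,V)$ in one of
three ways, where $U_0$ may be absent:
\[
\begin{array}{lrcl}
\text{move to the right child:}&
 (U,\ L,\ R_1\cdot R_2,\ V)&\to&(U\cdot L,\ R_1,\ R_2,\ V),\\[2pt]
\text{move up from a right child:}&
 (U_0\cdot X_a,\ L,\ R,\ V)&\to&(U_0,\ X_a,\ L\cdot R,\ V),\\[2pt]
\text{rotate a right child:}&
 (U_0\cdot X_a,\ L,\ R,\ V)&\to&(U_0,\ X_a\cdot L,\ R,\ V).
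\end{array}
\]
Each takes at most one unlink, then $O(1)$ rotations at the top of $T'$, then at
most one link. Think of every leaf $\ell$ as owning two pop-tarts, possibly
empty, for the whole execution. Together these undergo at most $2|\A(S)|$ pushes
and pops, so Lemma~\ref{lem:stack} gives $|\A'(S)|=O(|\A(S)|)$.

\paragraph{Depth.}
Key $i$ is an ancestor of the leaf just after it. Between simulated operations,
its depth is thus at most $11\log(2W/w_i)+4$ by Lemma~\ref{lem:packing}. A
simulated operation consists of $O(1)$ lifts, counting single rotations as
lifts, followed by at most two sinks. During a lift, the only ancestor that a
node can gain is the lifted node. So throughout the lifts every depth is at most
its value before the operation plus $O(1)$. Reversing time, throughout the sinks
it is at most its value after the operation plus $2$. We have proved the main
theorem.

\begin{theorem}\label{thm:simulation}
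Let $\A$ be a BST algorithm with starting tree $T$, and let the keys have
positive weights $w_i$ with sum $W$. Some BST algorithm $\A'$, with a starting
tree $T'$ that depends only on $T$ and the weights, satisfies
$|\A'(S)|=O(|\A(S)|)$ for every $S$ and keeps each key $i$ at depth
$O(\log(W/w_i))$ at all times. Its finger is at the root before and after each
simulated operation, and it is online whenever $\A$ is.
\end{theorem}

\paragraph{Implementation.}
The following bookkeeping is needed only for Theorem~\ref{thm:realworld}. Let
$\A$ be real-world and let all weights be $1$. We check that $\A'$ needs $O(1)$
words per node and $O(1)$ global words, and that our bounds on its cost also
bound its time.

Each packing, chunk and pop-tart has a record, kept at its root, or at the
parent if the root is a leaf. The record gives its weight, which factors are
absent, and the lengths of its lists, if any. A packing also records the side of
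its latest push, and a pop-tart the midpoint of its last chunk. Overwritten
weights, sides and midpoints are saved in the new item or chunk, and restored
when it is popped or opened. Three tasks remain.

\begin{itemize}
\item \emph{Showing $T$ to $\A$.} The node $x$, with the fields of $\A$, is the
root of $T'$. It has a left or right child in $T$ exactly when $L$ or $R$,
respectively, is not a leaf. Each node on the path of $T$ down to $x$ notes
whether it is a left child, a right child or the root. This is set when the
finger descends to it, and in a rotation $x$ inherits the value of its
parent.\footnote{If real-world algorithms are also allowed to inspect nodes away
from the finger, let $\A$ run on its own copy of the pointers of $T$, at three
more words per node.}

\item \emph{Finding a due item.} A hot item stores a number $\mu$, the larger of
its own weight and twice the $\mu$ of its predecessor in the list, if any. For
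the last item of $H$, this is the maximum of $2^kw$ over $H$. One comparison
thus tells whether an item is due, and a walk down $H$ finds the first due item
in $O(k)$ time.

\item \emph{Adding a chunk.} Each trie node stores the bit on which it branches.
The new node branches on the highest bit in which the last two midpoints differ,
and it sinks past the spine nodes with higher bits. By the proof of
Lemma~\ref{lem:trie}, a scan down from the leading bit of the stack's weight
finds this bit in $O(k)$ steps. Weights of stacks and items arise by addition,
so their leading bits can be maintained along with them in constant time.
\end{itemize}

Finally, we pad $\A'$ with idle finger moves so that it computes for only $O(1)$
time per operation in the worst case. This preserves our bounds on its cost.

\section{De-amortization}\label{sec:deamortization}

From now on all weights are $1$, so $T'$ has height $O(\log n)$ at all times. We
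may therefore suspend $\A'$ at any point and make an \emph{excursion} to any
key: remember the key under the finger, go to the desired key by way of the
root, and return in the same manner. This costs $O(\log n)$ and leaves the tree
unchanged.

\begin{theorem}\label{thm:deamortize}
Let $\A$ be a BST algorithm with starting tree $T$. Some BST algorithm $\A''$,
with a suitable starting tree, satisfies $|\A''(S)|=O(|\A(S)|)$ for every $S$
and uses $O(\log n)$ operations on every access. It is online whenever $\A$ is.
\end{theorem}
\begin{proof}
Call the $j$th access of $\A'$ \emph{job} $j$, and fix an integer $F\ge\log n$.
The access of $\A''$ to $s_j$, called \emph{round} $j$, adds job $j$ to a queue
and then takes two \emph{turns}. A turn runs the oldest job in the queue, if
there is one, until the job is finished and leaves the queue, or until $F$
operations have been performed. If job $j$ is unfinished after both turns, the
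round is \emph{late}, and it ends with an excursion to $s_j$.

Round $j$ visits $s_j$, as it contains either an excursion to $s_j$ or all of
job $j$. It costs at most $2F+O(\log n)$ and uses no later job.

It remains to pay for the excursions. A round that is not late leaves the queue
empty. Consider $t$ consecutive late rounds that begin with an empty queue and
end with $q$ jobs in it. None of their $2t$ turns is idle, and exactly $t-q$ of
them finish a job. Each of the others performs $F$ operations. Hence
\begin{equation}\label{eq:late}
\text{these $t$ rounds perform at least $(t+q)F$ operations of their own $t$
jobs.}
\end{equation}
Up to a constant factor, this covers their $t$ excursions. Summing over the
maximal runs of late rounds gives $|\A''(S)|=O(|\A'(S)|)=O(|\A(S)|)$. Take
$F=\lceil\log n\rceil$.
\end{proof}

A real-world algorithm must also find room for the queue, and this is where an
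amortized bound on $\A$ is needed. The hypothesis is worded in~\cite{bcfl} as a
guarantee on $k$ accesses. The proof there applies it to runs of consecutive
accesses in the middle of the sequence, and we state it in that form.

\begin{theorem}\label{thm:realworld}
Let $f(n)=\Omega(\log n)$, and let $\A$ be an online BST algorithm that, started
on $T$, performs any $k$ consecutive accesses in $O((n+k)f(n))$ operations. Some
online BST algorithm $\A'''$, with a suitable starting tree, satisfies
$|\A'''(S)|=O(|\A(S)|)$ for every $S$ and uses $O(f(n))$ operations on every
access. It is real-world whenever $\A$ is.
\end{theorem}
\begin{proof}
Consecutive accesses on which $\A$ spends $r$ operations cost $\A'$ at most
$O(r+n\log n)$. Indeed, when they begin there are at most $n$ items in all
pop-tarts together, and hence at most $n$ chunks, each of which costs
$O(\log n)$ to open. Making and opening any newer chunk is charged to its
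sponsors, which are among those $n$ items and the at most $r$ new ones.

We can thus choose $F=O(f(n))$, with $F\ge\log n$, so that any $t$ consecutive
jobs have total length at most $(t+n)F$. Run the algorithm of
Theorem~\ref{thm:deamortize} with this $F$. By~\eqref{eq:late} we have
$(t+q)F\le(t+n)F$, so every round ends with $q\le n$ jobs in the queue.

The state of the suspended job takes $O(1)$ global words, and a job that has not
started is described by its key. We keep these keys in a circular array whose
$i$th cell is a word in node $i$, reached by an excursion. A key is written only
at the end of its own round, and only if that round is late and its job has not
started. It is read when its job starts. This adds at most three excursions to
any round, and at most triples their total number. The cost bounds are
unchanged, and each operation takes constant time to compute.
\end{proof}

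Splay trees satisfy the hypothesis with $f(n)=\log n$, since they perform $k$
accesses in $O((n+k)\log n)$ operations from any starting tree~\cite{splay}.
There is therefore a real-world BST that matches their cost on every sequence,
up to a constant factor, and takes $O(\log n)$ time on every access. Likewise,
by Theorem~\ref{thm:deamortize}, every competitive ratio attained by a BST
algorithm is attained, up to a constant factor, by one with $O(\log n)$ worst
case cost per access.

\end{document}
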